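\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\def\CD{{\mathcal D}}
\def\CO{{\mathcal O}}
\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\newcommand{\wh}{\widehat}

\begin{document}

\title{A short proof of the maximal theorem for the Dunkl transform}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Dunkl transform, generalized translation, maximal function,
covering lemma, summability}
\subjclass{42B25, 42B10, 33C52}

\begin{abstract}
The maximal function attached to the Dunkl transform is of weak type
$(1,1)$ and bounded on $L^p$, $1<p\le\infty$, by a theorem of Thangavelu
and Xu. We prove this, for every finite reflection group and every
nonnegative multiplicity function, from the triangle inequality and
Vitali's selection of balls. Neither a semigroup nor the doubling property
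is used, and all the required facts about the generalized translation are
derived from the basic properties of the Dunkl transform. Norm and almost
everywhere summability follow.
\end{abstract}

\maketitle

\section{Introduction}

The classical proof of the Hardy--Littlewood maximal theorem is short
because the translate of a ball is a ball. In Dunkl's theory, Lebesgue
measure is replaced by a measure $dw=h_\kappa^2(x)dx$, invariant under a
finite reflection group $G$ and homogeneous of some degree $N$, and the
exponential is replaced by a kernel $E(x,y)$. The translation $\tau_x$ is
then defined through the Dunkl transform, by
$$
 \wh{\tau_x f}(\xi)=E(x,-i\xi)\wh f(\xi),
$$
and $\tau_x\chi_{B_r}$ is in general not a characteristic function.
Thangavelu and Xu \cite[Theorem 6.1]{TX} showed that
$$
 M_\kappa f(x)=\sup_{r>0}\frac{1}{w(B_r)}
 \Big|\int_{\RR^d}f(y)\,\tau_x\chi_{B_r}(y)\,dw(y)\Big|
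$$
is nevertheless of weak type $(1,1)$ and bounded on $L^p$ for
$1<p\le\infty$. Our aim is to give a proof of their theorem that stays close
to the classical one.

The earlier proofs known to us take one of two routes. Both start from
R\"osler's positivity theorem \cite{R99} and her formula for the translate
of a radial function \cite{R03}. The first route, that of \cite{TX},
dominates $M_\kappa$ by ergodic averages of the heat semigroup and applies
the Hopf--Dunford--Schwartz theorem. Deleaval \cite{Del} made the domination
more direct and obtained a weak type constant of order $N$. The second route
goes through a pointwise bound for $\tau_x\chi_{B_r}$; for early estimates
of this function see \cite{AS,A}. Anker, Dziuba\'nski and Hejna
\cite[Section 3]{ADH} study the translates of $(1+\|y\|^2)^{-M/2}$ near a
maximum point, using a gradient estimate, the doubling property of $w$ and
the symmetry of the kernel. Their bounds pass to other radial functions, and
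the maximal theorem for spaces of homogeneous type then applies (compare
\cite{DH}).

Our proof is closest to the second route. Its main step is the inequality
\begin{equation}\label{eq:idea}
 \tau_x\chi_{B_r}(y)\le\tau_x\chi_{B_{5r}}(z),\qquad \|z-y\|<4r,
\end{equation}
which we integrate in $z$ over a ball of radius $3r$. The result compares
$\tau_x\chi_{B_r}$ directly with the measure of the \emph{enlarged} ball
that occurs in Vitali's lemma. No auxiliary kernel, gradient estimate,
symmetry or doubling is needed, and no other maximal theorem is quoted.
Comparisons like \eqref{eq:idea} were used by Gallardo and Rejeb \cite{GR}
to prove a Harnack inequality, and bounding a kernel by its integral through
a Lipschitz property is the idea of \cite{ADH}. Up to constants, our kernel
bound is contained in \cite{ADH}; what we offer is the shorter argument.
The price is the weak type constant $5^N|G|$, which is much larger than
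that of \cite{Del}.

Section 2 lists the facts about the Dunkl transform that are taken for
granted. Section 3 computes and estimates $\tau_x\chi_{B_r}$. It includes
short proofs of the two results of R\"osler, in the form we need, so that
nothing about translations is assumed. The maximal theorem is proved in
Section 4. Section 5, which is not part of that proof, recovers the
summability theorems of \cite{TX} for radial kernels.

\section{Preliminaries}

Let $G$ be a finite reflection group acting on $\RR^d$ from the right, with
positive roots $R_+$ of length $\sqrt2$ and reflections $\sigma_v$,
$v\in R_+$. Let $\kappa_v\ge0$ be a $G$-invariant multiplicity function.
Put
$$
 h_\kappa(x)=\prod_{v\in R_+}|\langle x,v\rangle|^{\kappa_v},\qquad
 dw=h_\kappa^2(x)\,dx,\qquad \gamma=\sum_{v\in R_+}\kappa_v,\qquad
 N=d+2\gamma .
$$
The norm of $L^p=L^p(\RR^d;h_\kappa^2)$ is written $\|\cdot\|_{\kappa,p}$.
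We denote by $B(x,r)$ the open Euclidean ball and set $B_r=B(0,r)$. The
measure $w$ is $G$-invariant, and $w(B_r)=r^Nw(B_1)$. Since $G$ consists of
isometries, the function
$$
 d_G(x,y)=\min_{g\in G}\|y-xg\|
$$
is symmetric and satisfies the triangle inequality. Its balls are the open
sets
$$
 \CO(x,r)=\{y:d_G(x,y)<r\}=\bigcup_{g\in G}B(xg,r).
$$

The Dunkl operators \cite{D89} are
$$
 \CD_ju(x)=\partial_ju(x)+\sum_{v\in R_+}\kappa_v\,v_j\,
 \frac{u(x)-u(x\sigma_v)}{\langle x,v\rangle},\qquad 1\le j\le d.
$$
We extend $\langle\cdot,\cdot\rangle$ bilinearly to $\CC^d$ and let
$c_h^{-1}=\int e^{-\|y\|^2/2}dw(y)$. The following facts, from
\cite{D91,D92,Jeu}, are all that our proof of the maximal theorem assumes
from Dunkl theory.

\begin{prop}\label{prop:basic}
The Dunkl kernel $E$ is entire on $\CC^d\times\CC^d$ and has these
properties.
\begin{enumerate}
\item The function $u=E(\cdot,z)$ satisfies $\CD_ju=z_ju$ and $u(0)=1$.
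\item $E(z,\zeta)=E(\zeta,z)$, and $E(cz,\zeta)=E(z,c\zeta)$ for $c\in\CC$.
\item For $z,\zeta\in\CC^d$,
$$
 c_h\int_{\RR^d}E(z,y)E(\zeta,y)e^{-\|y\|^2/2}dw(y)
 =e^{(\langle z,z\rangle+\langle\zeta,\zeta\rangle)/2}E(z,\zeta).
$$
\item The Dunkl transform $\wh f(\xi)=c_h\int f(y)E(y,-i\xi)\,dw(y)$ extends
from $L^1\cap L^2$ to a unitary operator on $L^2$. It preserves the Schwartz
class, on which $f(x)=c_h\int\wh f(\xi)E(x,i\xi)\,dw(\xi)$.
\end{enumerate}
\end{prop}

\section{Generalized translation}

\subsection{The Dunkl kernel as an average}
Let $\Lambda$ be the simplex of all $\lambda=(\lambda_g)_{g\in G}$ with
$\lambda_g\ge0$ and $\sum_g\lambda_g=1$. The next statement is a form of
R\"osler's theorem \cite{R99}. The differential equation along rays used in
its proof goes back to \cite{Jeu}. Chains of reflections are applied to the
representing measures in the recent preprint \cite{JJLW}, and we claim no
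novelty for the construction.

\begin{prop}\label{prop:mean}
There is a probability measure $\nu$ on $\Lambda$ such that
\begin{equation}\label{eq:mean}
 E(x,z)=\int_\Lambda\exp\Big(\sum_{g\in G}\lambda_g\langle xg,z\rangle\Big)
 d\nu(\lambda),\qquad x\in\RR^d,\ z\in\CC^d.
\end{equation}
In particular, $|E(x,-i\xi)|\le1$ for $x,\xi\in\RR^d$.
\end{prop}

\begin{proof}
If $\gamma=0$, then $E(x,z)=e^{\langle x,z\rangle}$ and $\nu$ is a point
mass. Let $\gamma>0$ and $u=E(\cdot,z)$. Multiplying $\CD_ju=z_ju$ by $x_j$
and summing over $j$ gives
$$
 \langle x,\nabla u(x)\rangle+\gamma u(x)-\langle x,z\rangle u(x)
 =\sum_{v\in R_+}\kappa_vu(x\sigma_v).
$$
At the point $tx$, the left side is
$t^{1-\gamma}e^{t\langle x,z\rangle}\frac{d}{dt}
\big[t^\gamma e^{-t\langle x,z\rangle}u(tx)\big]$. Integration over
$0<t<1$ therefore yields
\begin{equation}\label{eq:step}
 u(x)=\sum_{v\in R_+}\int_0^1e^{(1-t)\langle x,z\rangle}\,u(tx\sigma_v)\,
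 \kappa_vt^{\gamma-1}dt .
\end{equation}
Here $\kappa_vt^{\gamma-1}dt$ is a probability measure on
$(0,1)\times R_+$. Let $(t_n,v_n)_{n\ge1}$ be independent with this law,
and let $P$ be their joint law. Put $s_n=t_1\cdots t_n$ and
$g_n=\sigma_{v_1}\cdots\sigma_{v_n}$, with $s_0=1$ and $g_0$ the identity.
Using \eqref{eq:step} $n$ times, we get
$$
 u(x)=\int\exp\Big(\sum_{j=0}^{n-1}(s_j-s_{j+1})\langle xg_j,z\rangle\Big)
 u(s_nxg_n)\,dP.
$$
The sequence $s_n$ decreases and has mean $(\gamma/(\gamma+1))^n$, so it
tends to $0$ almost surely. Since $u(0)=1$, bounded convergence gives
\eqref{eq:mean}, where $\nu$ is the law of the point $\lambda\in\Lambda$
with $\lambda_g=\sum_{j:\,g_j=g}(s_j-s_{j+1})$.
\end{proof}

\subsection{Translation of radial functions}
For $f\in L^2$, the translate $\tau_xf\in L^2$ is defined by
$\wh{\tau_xf}(\xi)=E(x,-i\xi)\wh f(\xi)$. The role of $\|y-x\|$ will be
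played by a quadratic mean of the distances from $y$ to the orbit of $x$,
$$
 \rho_\lambda(x,y)=\Big(\sum_{g\in G}\lambda_g\|y-xg\|^2\Big)^{1/2},
 \qquad\lambda\in\Lambda .
$$
A mean is at least the minimum, and Minkowski's inequality applies to it.
Hence
\begin{equation}\label{eq:rho}
 \rho_\lambda(x,y)\ge d_G(x,y)\ge\big|\|y\|-\|x\|\big|,\qquad
 \rho_\lambda(x,z)\le\rho_\lambda(x,y)+\|z-y\|.
\end{equation}
Expanding the squares and using \eqref{eq:mean}, we also have
\begin{equation}\label{eq:gauss}
 \int_\Lambda e^{-t\rho_\lambda(x,y)^2}d\nu(\lambda)
 =e^{-t(\|x\|^2+\|y\|^2)}E(x,2ty),\qquad t\ge0.
\end{equation}

For smooth functions the following formula is R\"osler's \cite{R03}, whose
work also uses reduction to Gaussians. The proof below covers discontinuous
functions and gives the integral of the translate at the same time.

\begin{prop}\label{prop:radial}
Let $\phi(y)=\phi_0(\|y\|)$ be a bounded Borel function in $L^1$, and let
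$x\in\RR^d$. Then, for almost every $y$,
\begin{equation}\label{eq:radial}
 \tau_x\phi(y)=\int_\Lambda\phi_0(\rho_\lambda(x,y))\,d\nu(\lambda).
\end{equation}
Moreover $\tau_x\phi\in L^1$ and $\int\tau_x\phi\,dw=\int\phi\,dw$.
\end{prop}

\begin{proof}
For $\xi\in\RR^d$ consider the identity
\begin{equation}\label{eq:F}
\begin{split}
 \int_{\RR^d}\int_\Lambda &F(\rho_\lambda(x,y))\,E(y,-i\xi)\,
 d\nu(\lambda)\,dw(y)\\
 &=E(x,-i\xi)\int_{\RR^d}F(\|y\|)\,E(y,-i\xi)\,dw(y).
\end{split}
\end{equation}
It holds for $F(s)=e^{-ts^2}$, $t>0$. Indeed, insert \eqref{eq:gauss},
replace $y$ by $y/\sqrt{2t}$, and use Proposition \ref{prop:basic}(3) with
$\zeta=-i\xi/\sqrt{2t}$, taking $z=\sqrt{2t}\,x$ on the left and $z=0$ on
the right. Both sides become
$c_h^{-1}(2t)^{-N/2}e^{-\|\xi\|^2/4t}E(x,-i\xi)$.

If we write $F(s)=e^{-s^2}H(e^{-s^2})$, each side of \eqref{eq:F} is the
integral of $H$ against a complex measure on $[0,1]$, which is finite by
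\eqref{eq:rho}. The cases $t=1,2,\dots$ say that the two measures have the
same moments, so they are equal by the Weierstrass theorem. Thus
\eqref{eq:F} holds for every bounded Borel $F$ of bounded support. By
monotone convergence it holds for $F=|\phi_0|$ and $\xi=0$, and then by
dominated convergence for $F=\phi_0$ and all $\xi$.

So the right side of \eqref{eq:radial} is bounded and integrable, hence in
$L^2$, and its Dunkl transform is $E(x,-i\xi)\wh\phi(\xi)$. This proves
\eqref{eq:radial}. The case $\xi=0$ gives the integral.
\end{proof}

\subsection{Translation of a ball}
From now on $\tau_x\phi(y)$ is given by \eqref{eq:radial} for every $y$. In
particular,
\begin{equation}\label{eq:ball}
 \tau_x\chi_{B_r}(y)=\nu\{\lambda:\rho_\lambda(x,y)<r\},\qquad
 \int_{\RR^d}\tau_x\chi_{B_r}\,dw=w(B_r).
\end{equation}

\begin{lem}\label{lem:key}
For all $x,y\in\RR^d$ and $r>0$,
$$
 0\le\frac{\tau_x\chi_{B_r}(y)}{w(B_r)}\le
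 5^N|G|\,\frac{\chi_{\CO(x,r)}(y)}{w(\CO(x,3r))}.
$$
\end{lem}

\begin{proof}
Suppose that $\tau_x\chi_{B_r}(y)>0$. By \eqref{eq:ball} and
\eqref{eq:rho}, $y\in\CO(x,r)$, say $\|y-xg\|<r$. Every $z\in B(xg,3r)$
satisfies $\|z-y\|<4r$, so $\rho_\lambda(x,y)<r$ implies
$\rho_\lambda(x,z)<5r$. Hence
$\tau_x\chi_{B_r}(y)\le\tau_x\chi_{B_{5r}}(z)$. Integrating over these $z$,
we obtain
$$
 w(B(xg,3r))\,\tau_x\chi_{B_r}(y)\le\int_{\RR^d}\tau_x\chi_{B_{5r}}\,dw
 =5^Nw(B_r).
$$
Finally, $w(\CO(x,3r))\le|G|\,w(B(xg,3r))$ because $w$ is $G$-invariant.
\end{proof}

\section{The maximal function}

For locally integrable $f$ we have $M_\kappa f=\sup_{r>0}|A_rf|$, where
$$
 A_rf(x)=\frac1{w(B_r)}\int_{\RR^d}f(y)\,\tau_x\chi_{B_r}(y)\,dw(y).
$$
By Plancherel's theorem and dominated convergence,
$x\mapsto\tau_x\chi_{B_r}$ is continuous into $L^2$, so $A_rf$ is continuous
for $f\in L^2$. Since $0\le\tau_x\chi_{B_r}\le\chi_{B_{\|x\|+r}}$, any other
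$A_rf$ is a locally uniform limit of such functions. The sets
$\{M_\kappa f>a\}$ are therefore open.

\begin{thm}\label{thm:max}
For $f\in L^1(\RR^d;h_\kappa^2)$ and $a>0$,
$$
 w\{x:M_\kappa f(x)>a\}\le\frac{5^N|G|}{a}\,\|f\|_{\kappa,1}.
$$
Furthermore, $M_\kappa$ is bounded on $L^p(\RR^d;h_\kappa^2)$ for
$1<p\le\infty$.
\end{thm}

\begin{proof}
Put $C=5^N|G|$, and let $K$ be a compact subset of $\{M_\kappa f>a\}$. For
each $x\in K$ choose $r=r(x)$ with $|A_rf(x)|>a$. By Lemma \ref{lem:key},
\begin{equation}\label{eq:one}
 w(\CO(x,3r))\le\frac Ca\int_{\CO(x,r)}|f|\,dw .
\end{equation}
Cover $K$ by finitely many of the sets $\CO(x,r)$. As in Vitali's lemma, go
through them in order of decreasing radius, and keep a set when it is
disjoint from all those already kept. Call the kept sets $\CO(x_i,r_i)$. A
discarded set meets a kept one of no smaller radius, so by the triangle
inequality for $d_G$ the sets $\CO(x_i,3r_i)$ cover $K$. Now \eqref{eq:one}
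gives
$$
 w(K)\le\sum_iw(\CO(x_i,3r_i))\le\frac Ca\sum_i\int_{\CO(x_i,r_i)}|f|\,dw
 \le\frac Ca\|f\|_{\kappa,1}.
$$
The supremum over $K$ yields the weak type inequality.

By \eqref{eq:ball}, $\|M_\kappa f\|_\infty\le\|f\|_\infty$. The remaining
cases follow by the usual Marcinkiewicz argument. Splitting $f$ at height
$a/2$ gives $w\{M_\kappa f>a\}\le2Ca^{-1}\int_{|f|>a/2}|f|\,dw$, and
integration against $pa^{p-1}da$ gives
$\|M_\kappa f\|_{\kappa,p}^p\le2^pC\frac p{p-1}\|f\|_{\kappa,p}^p$.
\end{proof}

\section{Summability of the inverse Dunkl transform}

For $\phi$ as in Proposition \ref{prop:radial} and $f\in L^p$, let
$$
 f*_\kappa\phi(x)=\int_{\RR^d}f(y)\,\tau_x\phi(y)\,dw(y),\qquad
 \phi_\varepsilon(y)=\varepsilon^{-N}\phi(y/\varepsilon).
$$
The integral converges absolutely, as $\tau_x\phi$ is bounded and
integrable. The next result corresponds to Theorems 4.2 and 6.2 of
\cite{TX}. Its proof follows the classical one \cite[Chapter III]{St}.

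\begin{thm}\label{thm:sum}
Let $\phi\in L^1$ be a bounded radial Borel function with $\int\phi\,dw=1$.
Let $f\in L^p$, $1\le p<\infty$.
\begin{enumerate}
\item $f*_\kappa\phi_\varepsilon\to f$ in $L^p$ as $\varepsilon\to0$. For
$f\in C_0(\RR^d)$ the convergence is uniform.
\item Suppose that $|\phi(y)|\le\psi(y)=\psi_0(\|y\|)$, where $\psi_0$ is
nonincreasing and $\psi\in L^1$. Then
$\sup_{\varepsilon>0}|f*_\kappa\phi_\varepsilon|\le
\|\psi\|_{\kappa,1}M_\kappa|f|$, and $f*_\kappa\phi_\varepsilon\to f$ almost
everywhere.
\end{enumerate}
\end{thm}

\begin{proof}
For $f\in C_c^\infty$, Parseval's identity gives
\begin{equation}\label{eq:parseval}
 f*_\kappa\phi_\varepsilon(x)=\int_{\RR^d}\wh f(\xi)\,E(x,i\xi)\,
 \wh\phi(-\varepsilon\xi)\,dw(\xi).
\end{equation}
Since $\wh\phi$ is bounded and continuous and $\wh\phi(0)=c_h$, this tends
to $f(x)$ uniformly.

(1) By \eqref{eq:gauss}, the moments of $e^{-\rho_\lambda(x,y)^2}$ under
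$\nu$ are symmetric in $x$ and $y$. So is its law, and thus
$\tau_x\phi(y)=\tau_y\phi(x)$. Since $|\tau_x\phi|\le\tau_x|\phi|$,
Proposition \ref{prop:radial} and Schur's test give
$\|f*_\kappa\phi\|_{\kappa,p}\le\|\phi\|_{\kappa,1}\|f\|_{\kappa,p}$ for
$1\le p\le\infty$. By approximation we may therefore assume that
$f\in C_c^\infty$ and that $\phi$ has bounded support. Then, by
\eqref{eq:rho}, the functions $f*_\kappa\phi_\varepsilon$ with
$\varepsilon\le1$ vanish outside a fixed ball, and uniform convergence
suffices.

(2) For $s>0$ the set $\{\psi_\varepsilon>s\}$ is, up to a null set, empty
or a ball centered at $0$. By \eqref{eq:radial} and Tonelli's theorem,
$$
 |f*_\kappa\phi_\varepsilon|\le\int_0^\infty
 |f|*_\kappa\chi_{\{\psi_\varepsilon>s\}}\,ds
 \le M_\kappa|f|\int_0^\infty w\{\psi_\varepsilon>s\}\,ds
 =\|\psi\|_{\kappa,1}M_\kappa|f|.
$$
Consequently, for every $f_1\in C_c^\infty$,
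$$
 \limsup_{\varepsilon\to0}|f*_\kappa\phi_\varepsilon-f|
 \le\|\psi\|_{\kappa,1}M_\kappa|f-f_1|+|f-f_1|.
$$
As $f_1\to f$ in $L^p$, the right side tends to $0$ in measure by Theorem
\ref{thm:max}. Hence the left side vanishes almost everywhere.
\end{proof}

In view of \eqref{eq:parseval}, the theorem covers the Gauss and Poisson
means of the inverse transform. The Bochner--Riesz means of order $\delta$
have for kernel a multiple of $\|y\|^{-N/2-\delta}J_{N/2+\delta}(\|y\|)$
(see \cite[Section 5]{TX}), which is $O((1+\|y\|)^{-\delta-(N+1)/2})$. They
therefore converge in norm and almost everywhere when $\delta>(N-1)/2$. For
general $G$, almost everywhere convergence was obtained in \cite{TX} for
$\delta\ge(N+1)/2$; the larger range can also be deduced from the estimates
of \cite{ADH}.

\end{document}
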